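\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{xmpl}{Example}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\title[A dichotomy for signal detection]{A dichotomy for linear regularization and efficient signal detection in inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

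\begin{document}
\begin{abstract}
Tests for signal detection in inverse problems are commonly obtained by thresholding the norm of a linearly regularized solution. We determine for which smoothness classes such tests are nearly minimax for every operator. Let the class be the unit ball of a Banach space $X$. If $X$ has type~2, the tests attain the minimax separation radius up to a constant. In general their largest loss over problems of dimension $n$ is $n^{(2-p)/8+o(1)}$, where $p$ is conjugate to the cotype index of $X^*$. If $p<2$, there are operators for which a power of $n$ is also lost by all polynomial tests of degree up to a power of $n$ and, under the planted clique conjecture, by all circuits of polynomial size. For Besov bodies the transition takes place at the integrability index~2.
\end{abstract}
\maketitle

\section{Introduction and motivation}

The usual way to detect an indirectly observed signal is to regularize the data and to reject the null hypothesis when the reconstruction is large. This paper asks how far that principle reaches, and whether anything practical can replace it where it fails. The observations are
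\begin{equation}\label{eq:model}
Y=Tf+\sigma\xi .
\end{equation}
Here $f$ lies in a real Banach space $X$ which describes its smoothness, $T$ is a compact linear operator from $X$ into a Hilbert space $K$, and $\xi$ is Gaussian white noise on $K$. The size of the signal is measured in a Hilbert space $H$ through a bounded operator $J\colon X\to H$, typically the inclusion of a function space in $L_2$. With $\cE$ the unit ball of $X$, the hypotheses are
\begin{equation}\label{eq:test}
H_0\colon f=0\qquad\text{against}\qquad H_{1,\rho}\colon f\in\cE,\ \|Jf\|\ge\rho .
\end{equation}

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The separation radius of a level-$\alpha$ test $\Phi$ is
\[
\rho(\Phi)=\inf\{\rho>0:\ \PP_f(\Phi=0)\le\beta\text{ for all $f$ in }H_{1,\rho}\},
\]
and the minimax radius $\rho_*$ is its infimum over all such tests. We write $\rho_\lin$ for the infimum over level-$\alpha$ tests based on linear regularization, that is, of the form
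\begin{equation}\label{eq:lintest}
\Phi=\mathbf 1\{\|RY\|^2>t\},\qquad R\text{ a Hilbert--Schmidt operator on }K.
\end{equation}

The problem is well understood when the class and the operator are diagonal in one basis, see \cite{Er,Ba,IS,ISS,LLM}. For ellipsoids, weighted chi-square tests are then optimal. For $\ell_p$-bodies and Besov bodies with $p<2$ they must in general be combined with thresholding \cite{LS,IS}, which is still easy to compute. Thresholding and chi-square tests also suffice for sparse regression with Gaussian or incoherent designs \cite{ITV,ACP}. Marteau and Math\'e \cite{MM} freed the tests from the singular value decomposition by admitting general schemes $R$ in \eqref{eq:lintest}. Their classes are source sets, so they are still ellipsoids aligned with the operator. In the direct model, Neykov \cite{N23} proved that projection tests are optimal for quadratically convex orthosymmetric classes. Further results on general classes in that model are in \cite{JP,LN,APV}.

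For estimation, the near optimality of linear methods goes back to Donoho, Liu and MacGibbon \cite{DLM}. Juditsky and Nemirovski \cite{JN} extended it to arbitrary operators and to a family of classes called ellitopes, by turning the dual solution of a semidefinite program into a Gaussian prior. Our upper bound on the loss builds on that idea. The type~2 property is used for efficient estimation in \cite{N25}, and it governs quadratic maximization over convex sets in \cite{BLN}. Computational barriers are known for submatrix detection \cite{MW} and for sparse prediction with a worst-case design \cite{ZWJ}. We know of no earlier characterization of the classes for which the tests \eqref{eq:lintest}, or efficient tests of any kind, are nearly minimax for all operators.

We show that both questions are decided by one number $p(X)\in[1,2]$, the conjugate of the cotype index of $X^*$. Section~\ref{sec:calib} computes $\rho_\lin$, up to constants, for every class and operator. Section~\ref{sec:loss} shows that $\rho_\lin\asymp\rho_*$ for every operator if $X$ has type~2. For any infinite-dimensional $X$, the largest value of $\rho_\lin/\rho_*$ over problems of dimension $n$ is
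\[
n^{(2-p(X))/8+o(1)}
\]
(Theorem~\ref{thm:loss}). Section~\ref{sec:eff} treats the case $p(X)<2$. We construct an operator for which linear regularization misses $\rho_*$ by a power of $n$, and for which no efficient test does essentially better (Theorem~\ref{thm:gap}). This is proved unconditionally for tests that threshold a polynomial, and under the planted clique conjecture for general circuits. The outcome is a dichotomy (Theorem~\ref{thm:dich}): \emph{either linear regularization is nearly minimax for all operators, or no efficient method is.} Finally, Section~\ref{sec:besov} exhibits both cases for Besov bodies, with a fixed operator and $\sigma\to0$.

\section{Calibration of tests based on linear regularization}\label{sec:calib}

\subsection{Notation and assumptions}
All Hilbert spaces are real and separable. Unless stated otherwise, the positive constants $c,C$ depend only on $\alpha$ and $\beta$, and they may change from line to line. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm and $B_p^n$ for the unit ball of $\ell_p^n$.

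\begin{de}[problem, dimension]\label{de:problem}
A problem over $X$ is a triple $(J,T,\sigma)$ as above with $J\neq0$. Its dimension is the least $n\ge1$ for which there is an orthogonal projection $P$ on $K$, of rank at most $n$, with $\|(I-P)T\|\le\sigma$.
\end{de}

The dimension is finite because $T$ is compact. It is at most $n$ if $T$ has rank at most $n$. No relation between $X$, $J$ and $T$ is assumed. The performance of linear regularization will be described by
\begin{equation}\label{eq:Delta}
\Delta^2:=\inf_R\Big\{\sigma^2\|R^*R\|_\HS+\sup_{f\in\cE}\big(\|Jf\|^2-\|RTf\|^2\big)\Big\}.
\end{equation}
Both terms are non-negative, and $R=0$ gives $\Delta\le\|J\|$. Only $R^*R$ enters \eqref{eq:lintest} and \eqref{eq:Delta}, so the target space of $R$ is immaterial. Replacing $(T,\sigma)$ by $(T/\sigma,1)$ changes neither the radii, nor $\Delta$, nor the dimension. We therefore take $\sigma=1$ in all proofs before Section~\ref{sec:besov}.

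\subsection{Controlling the errors of both kinds}

\begin{proposition}\label{pro:lin}
For every problem, $c\Delta\le\rho_\lin\le C\Delta$.
\end{proposition}

\begin{proof}
For a given $R$ put $Q=R^*R$, $h=\|Q\|_\HS$ and $\mu=\|RTf\|^2$. If $R=0$, the level-$\alpha$ test \eqref{eq:lintest} never rejects, and its radius $\|J\|$ is the square root of the expression in braces in \eqref{eq:Delta}. So let $R\ne0$.

Under $\PP_f$ the statistic $\|RY\|^2-\tr Q$ has mean $\mu$ and variance at most $2h^2+4h\mu$. By Chebyshev's inequality, rejecting when it exceeds $h\sqrt{2/\alpha}$ gives a level-$\alpha$ test, and
\begin{equation}\label{eq:power}
\text{the power is at least }1-\beta\text{ whenever }\mu\ge C_0h,
\end{equation}
with $C_0=C_0(\alpha,\beta)$. Let $\delta^2$ be the value of the braces in \eqref{eq:Delta}. Then $h\le\delta^2$ and $\mu\ge\|Jf\|^2-\delta^2$ on $\cE$. Hence $\|Jf\|^2\ge(C_0+1)\delta^2$ implies $\mu\ge C_0h$, which gives the upper bound.

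Conversely, let the test \eqref{eq:lintest} have level $\alpha$ and radius less than $\rho$. Put $G(y)=\|Ry\|^2-t$. Then
\[
\E|G(Tf+\xi)-G(\xi)|=\E|2\ip{QTf}{\xi}+\mu|\le2\sqrt{h\mu}+\mu .
\]
Since $\E G(\xi)^2\ge2h^2$, Lemma~\ref{lem:gauss}(ii) gives $\PP(|G(\xi)|\le\varepsilon h)\le C\sqrt\varepsilon$. The power at $f$ is therefore at most
\[
\alpha+C\sqrt\varepsilon+\frac{2\sqrt{h\mu}+\mu}{\varepsilon h}.
\]
Choosing first $\varepsilon$ and then $c_0$ small, this is less than $1-\beta$ whenever $\mu\le c_0h$. Thus $\mu>c_0h$ on $H_{1,\rho}$.

Rescale $R$ so that $c_0h=\rho^2$. If $f\in\cE$ and $\|Jf\|\ge\rho$, the last inequality applied to $\rho f/\|Jf\|$ shows that $\|RTf\|^2\ge\|Jf\|^2$. So the supremum in \eqref{eq:Delta} is at most $\rho^2$, and $\Delta^2\le(1+1/c_0)\rho^2$.
\end{proof}

In particular, by \eqref{eq:power} the chi-square test in $\R^\nu$ detects every mean of squared norm at least $C_0\sqrt\nu$.

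\begin{remark}
For $R\colon K\to H$, the analysis in \cite{MM} uses the variances $S_R^2=\sigma^2\tr R^*R$ and $v_R^2=\sigma^2\|R\|^2$. Inserting $\sqrt2R$ in \eqref{eq:Delta} gives
\[
\Delta^2\le2S_Rv_R+2\sup_{f\in\cE}\|Jf-RTf\|^2,
\]
which is the bias--variance bound of that paper, up to constants.
\end{remark}

\subsection{The least favourable covariance}

\begin{lemma}\label{lem:cov}
Let $0<r<\Delta/\sqrt2$. There is a finitely supported probability $\pi$ on $\cE_r=\{f\in\cE:\|Jf\|=r\}$ such that
\[
\Big\|\int Tf\otimes Tf\,d\pi(f)\Big\|_\HS<\sigma^2 .
\]
\end{lemma}

\begin{proof}
The set $\cE_r$ is not empty because $r<\|J\|$. Let $\Sigma$ be the element of least norm in the closed convex hull of $\{Tf\otimes Tf:f\in\cE_r\}$, taken in the space of Hilbert--Schmidt operators. It is non-negative, has trace at most $\|T\|^2$, and satisfies $\ip{\Sigma Tf}{Tf}\ge\|\Sigma\|_\HS^2$ on $\cE_r$.

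Suppose that $\|\Sigma\|_\HS\ge1$, and put $R=r\Sigma^{1/2}/\|\Sigma\|_\HS$. Then $\|R^*R\|_\HS\le r^2$. By homogeneity, $\|RTf\|\ge\|Jf\|$ for all $f\in\cE$ with $\|Jf\|\ge r$. Hence $\Delta^2\le2r^2$, a contradiction. So $\|\Sigma\|_\HS<1$, and the same holds for a finite convex combination close to $\Sigma$.
\end{proof}

\section{Determining the loss of linear regularization}\label{sec:loss}

The prior in Lemma~\ref{lem:cov} is invisible to quadratic statistics, but other tests may see it. We shall hide it by adding independent copies with Gaussian coefficients. The geometry of $X$ decides how many copies can be added without leaving the class.

\subsection{Type and cotype}

\begin{de}[type, cotype]
Let $1\le p\le2\le q<\infty$, and let $\varepsilon_i$ be independent random signs. The type constant $\tau_p(Z)$ and the cotype constant $\kappa_q(Z)$ of a normed space $Z$ are the least numbers in $[0,\infty]$ with
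\[
\frac1{\kappa_q(Z)}\Big(\sum\|z_i\|^q\Big)^{1/q}\le\Big(\E\Big\|\sum\varepsilon_iz_i\Big\|^2\Big)^{1/2}\le\tau_p(Z)\Big(\sum\|z_i\|^p\Big)^{1/p}
\]
for all finite families $(z_i)$. The space has type $p$, or cotype $q$, if the corresponding constant is finite. The cotype index is the infimum of its cotypes, and is $\infty$ if there are none. We denote by $p(X)\in[1,2]$ the exponent conjugate to the cotype index of $X^*$.
\end{de}

Every space has $\tau_1\le1$. Passing to a quotient does not increase $\tau_p$, and passing to a subspace does not increase $\kappa_q$. We need three classical theorems, for which \cite{MS} is a general reference.

\begin{enumerate}
\item[(F1)] (Pisier \cite{Pi}.) If $\dim Z=d$ and $1/p+1/q=1$, then $\tau_p(Z)\le C\log(d+1)\,\kappa_q(Z^*)$ with an absolute constant $C$.
\item[(F2)] (Maurey and Pisier \cite{MP}.) Let $Z$ be an infinite-dimensional Banach space, and let $u$ be either the supremum of its types or its cotype index. For every $m$ there are $z_1,\dots,z_m\in Z$ with $\|a\|_u\le\|\sum a_iz_i\|\le2\|a\|_u$ for all $a\in\R^m$.
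\item[(F3)] (Kashin \cite{Ka}.) There is an absolute constant $c_1>0$ and, for every $d$, a linear isometry $V\colon\ell_2^d\to\ell_2^{2d}$ with $\|Vx\|_1\ge c_1\sqrt{2d}\,\|x\|_2$ for all $x$.
\end{enumerate}

\subsection{Bounding the loss from above}

\begin{proposition}\label{pro:upper}
Let $1\le p\le2$, and suppose that every quotient of $X$ of dimension at most $3n$ has type $p$ constant at most $\tau$, where $\tau\ge1$. Then every problem over $X$ of dimension at most $n$ satisfies
\[
\rho_\lin\le C\,\tau\,n^{(2-p)/8}\rho_* .
\]
\end{proposition}

\begin{proof}
We may assume that $\Delta>0$. Put $\eta=(1-\alpha-\beta)/6$ and $r=\Delta/2$. Take $\pi$ from Lemma~\ref{lem:cov} and $P$ from Definition~\ref{de:problem}.

For $x\sim\pi$ put $\theta=PTx$. The operator $\E\,\theta\otimes\theta$ has rank at most $n$ and Hilbert--Schmidt norm at most $1$. So $\E\|\theta\|^2\le\sqrt n$, and the event $\|\theta\|^2\le2\sqrt n$ has probability at least $1/2$. We condition $\pi$ on this event. Two independent copies of $\theta$ then satisfy
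\begin{equation}\label{eq:overlap}
|\ip\theta{\theta'}|\le2\sqrt n,\qquad \E\ip\theta{\theta'}^2\le4 .
\end{equation}
Let $x_1,\dots,x_m\sim\pi$ and $g_1,\dots,g_m\sim\mathcal N(0,1)$ be independent, and set
\[
f=\lambda\sum_{i=1}^mg_ix_i,\qquad m=\lceil n^{p/4}\rceil,\qquad\lambda=\frac{\eta^2}{2\tau n^{1/4}} .
\]

\emph{Step 1: the mean $PTf$ is undetectable.} Put $s=\lambda^2\ip\theta{\theta'}$, so that $|s|\le1/2$ by \eqref{eq:overlap}. The chi-square divergence of the law of $\lambda g\theta+\xi$ from that of $\xi$ equals
\[
\E\exp(gg's)-1=\E(1-s^2)^{-1/2}-1\le\E s^2\le4\lambda^4 .
\]
Their total variation distance is thus at most $\lambda^2$. Adding the same independent vector to two random elements does not increase their distance. We can therefore add the $m$ terms one at a time. The law of $PTf+\xi$ is within $m\lambda^2\le\eta$ of that of $\xi$.

\emph{Step 2: the signal is large.} Given the $x_i$, the vector $Jf$ is centred Gaussian with $\E\|Jf\|^2=\lambda^2mr^2$. By Lemma~\ref{lem:gauss}(i), with probability at least $1-2\eta$,
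\[
\|Jf\|\ge\rho_0:=\eta\lambda\sqrt m\,r .
\]

\emph{Step 3: the signal can be moved into the class.} Given the $x_i$, let $\Pi$ be the orthogonal projection of $H$ onto the span of $Jx_1,\dots,Jx_m$. The subspace $N=\ker PT\cap\ker\Pi J$ has codimension at most $n+m\le3n$. We apply the type inequality in $X/N$, conditionally on the $x_i$ and the $|g_i|$:
\[
\E\|f+N\|_{X/N}\le\lambda\tau\,\E\Big(\sum|g_i|^p\Big)^{1/p}\le\lambda\tau m^{1/p}\le\eta^2 .
\]
With probability at least $1-\eta$ there is thus an $\tilde f\in f+N$ with $\|\tilde f\|\le\eta$. It belongs to $\cE$ and satisfies
\[
\|J\tilde f\|\ge\|\Pi Jf\|=\|Jf\|,\qquad\|T\tilde f-PTf\|=\|(I-P)T\tilde f\|\le\eta .
\]

Now suppose that a level-$\alpha$ test has radius less than $\rho_0$. On the events of Steps 2 and 3, its power at the mean $T\tilde f$ is at least $1-\beta$. Its power at the mean $PTf$ is then at least $1-\beta-\eta$, since moving the mean by at most $\eta$ changes probabilities by at most $\eta$. Averaging and using Step~1, we get
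\[
\alpha+\eta\ge(1-3\eta)(1-\beta-\eta)\ge1-\beta-4\eta,
\]
contrary to the choice of $\eta$. Hence $\rho_*\ge\rho_0\ge\eta^3n^{(p-2)/8}\Delta/(4\tau)$, and Proposition~\ref{pro:lin} completes the proof.
\end{proof}

\subsection{Bounding the loss from below}

\begin{lemma}\label{lem:quot}
Let $X$ be infinite-dimensional and $p=p(X)$. For every $n$ there is a bounded operator $U\colon X\to\R^n$ with $B_p^n\subset U\cE\subset4B_p^n$.
\end{lemma}

\begin{proof}
Let $q$ be the cotype index of $X^*$, take $z_1,\dots,z_n\in X^*$ from (F2), and put $Uf=2(z_i(f))_{i\le n}$. The support function of $U\cE$ lies between $2\|a\|_q$ and $4\|a\|_q$. So the closure of $U\cE$ lies between $2B_p^n$ and $4B_p^n$. A convex subset of $\R^n$ contains the interior of its closure.
\end{proof}

\begin{lemma}\label{lem:spikes}
Let $1\le p<2$, $m\ge2$, $\Lambda=m^{1/4}$ and $\sigma=1$.
\begin{enumerate}
\item[(i)] If there are $f_1,\dots,f_m\in\cE$ with $\|Jf_i\|=\|Tf_i\|=\Lambda/2$ and with orthogonal images $Tf_i$, then $\Delta^2\ge\sqrt m/4$.
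\item[(ii)] In $\R^m$, the level-$\alpha/2$ test based on the largest absolute coordinate has power at least $1-\beta$ at every mean $\theta$ with $\|\theta\|_p\le4\Lambda$ and $\|\theta\|_2^2\ge Cm^{p/4}\sqrt{\log m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $m^{-1}\sum_i\|RTf_i\|^2\le\|R^*R\|_\HS/4$. Bound the supremum in \eqref{eq:Delta} from below by the average over the $f_i$.

(ii) The test has the required power once $\|\theta\|_\infty\ge C\sqrt{\log m}$. This follows from $\|\theta\|_2^2\le\|\theta\|_p^p\|\theta\|_\infty^{2-p}$.
\end{proof}

Let $\Gamma_n(X)$ denote the supremum of $\rho_\lin/\rho_*$ over all problems over $X$ of dimension at most $n$. We can now state the first main result.

\begin{thm}\label{thm:loss}
Let $X$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item[(i)] If $X$ has type $2$, then $c\Delta/\tau_2(X)\le\rho_*\le\rho_\lin\le C\Delta$ for every problem over $X$. Conversely, if $\sup_n\Gamma_n(X)<\infty$, then $X$ has type $p$ for every $p<2$.
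\item[(ii)] If $X^*$ has cotype $2$, then $\Gamma_n(X)\le C\kappa_2(X^*)\log(n+1)$.
\item[(iii)] In all cases,
\[
\lim_{n\to\infty}\frac{\log\Gamma_n(X)}{\log n}=\frac{2-p(X)}8 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The first claim in (i) follows from Propositions~\ref{pro:lin} and~\ref{pro:upper} with $p=2$.

The dual of a quotient of $X$ is a subspace of $X^*$. If $X^*$ has cotype $q$ and $1/p+1/q=1$, then (F1) and Proposition~\ref{pro:upper} give
\[
\Gamma_n(X)\le C\kappa_q(X^*)\log(n+1)\,n^{(2-p)/8}.
\]
This proves (ii). Letting $q$ decrease to the cotype index gives the upper bound in (iii) when $p(X)>1$. When $p(X)=1$, use Proposition~\ref{pro:upper} with $p=\tau=1$.

The lower bound in (iii) is trivial if $p(X)=2$. Otherwise take $U$ from Lemma~\ref{lem:quot}, and put $J=T=n^{1/4}U$. Lemma~\ref{lem:spikes} with $m=n$ gives $\rho_\lin\ge cn^{1/4}$ and $\rho_*\le Cn^{p(X)/8}(\log n)^{1/4}$, as required.

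It remains to prove the converse in (i). Let the supremum $p$ of the types of $X$ be less than $2$. Take $z_1,\dots,z_m\in X$ from (F2), and let $Z$ be their span. Finitely many functionals define an operator $U\colon X\to\ell_\infty^L$ with $\|U\|\le1$ and $\|Uz\|_\infty\ge\|z\|/2$ on $Z$. Equip $\R^L$ with an inner product in which the $Uz_i$ are orthonormal, and let $\Pi$ be the orthogonal projection onto $UZ$. Put
\[
J=m^{1/4}\,\Pi U,\qquad T=m^{1/4}\big(\Pi+M(I-\Pi)\big)U .
\]
Lemma~\ref{lem:spikes}(i) with $f_i=z_i/2$ gives $\rho_\lin\ge cm^{1/4}$.

If $M$ is large enough, the level-$\alpha/2$ chi-square test on $(I-\Pi)Y$ detects every $f$ with $\|(I-\Pi)Uf\|_\infty\ge1$. Any other $f\in\cE$ has $\|\Pi Uf\|_\infty\le2$, so that $\Pi Uf=\sum a_iUz_i$ with $\|a\|_p\le4$. Lemma~\ref{lem:spikes}(ii), applied to $\Pi Y$, now gives $\rho_*\le Cm^{p/8}(\log m)^{1/4}$. The ratio $\rho_\lin/\rho_*$ is unbounded as $m\to\infty$.
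\end{proof}

\subsection{Discussion}
Part (i) gives the minimax radius, up to constants and for an arbitrary operator, for all ellipsoids and for Sobolev balls in $L_r$ with $2\le r<\infty$. It also covers Besov balls with both indices in $[2,\infty)$. The operator need not be injective, and no decay of its singular values is required. Part (ii) covers H\"older--Zygmund balls, since these spaces are isomorphic to $\ell_\infty$, whose dual has cotype~2.

At the other extreme, Proposition~\ref{pro:upper} with $p=1$ shows that linear regularization never loses more than $Cn^{1/8}$, whatever the class. By part (iii) this exponent is attained for $X=\ell_1$.

\begin{xmpl}[ellipsoid in general position]
Let $\cE=\{f\in\R^n:\ip{Af}f\le1\}$ with $A$ positive definite, let $J=I$, and let $T$ be invertible. The supremum in \eqref{eq:Delta} is at most $\lambda\ge0$ if and only if $R^*R\succeq M_\lambda:=(T^{-1})^*(I-\lambda A)T^{-1}$. The non-negative matrix of least Hilbert--Schmidt norm with this property is the positive part $(M_\lambda)_+$. Hence
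\[
\rho_*^2\asymp\inf_{\lambda\ge0}\big\{\lambda+\sigma^2\|(M_\lambda)_+\|_\HS\big\},
\]
whether or not $A$ commutes with $T^*T$.
\end{xmpl}

\section{Relating linear regularization and efficient tests}\label{sec:eff}

In the problems used for Theorem~\ref{thm:loss}(iii), linear regularization is beaten by a simple maximum test. One might hope that some such device is always available. We show that it is not, for two notions of efficiency.

\begin{de}[polynomial tests, efficient tests]
A polynomial test of degree $D$ has the form $\mathbf 1\{G(Y)>0\}$, where $G$ is a polynomial of degree at most $D$ in finitely many of the observations $\ip Yg$. The infimum of the radii of such level-$\alpha$ tests is denoted by $\rho_{[D]}$.

A sequence of tests with data in $\R^n$ is efficient if it is computed by randomized Boolean circuits of size $n^{O(1)}$ from the coordinates of $Y/\sigma$, clipped and rounded to $n^{O(1)}$ binary digits.
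\end{de}

The circuits may depend on the problem in any way, so all preprocessing of the operator is free. Lower bounds for them rest on the following standard conjecture, in its non-uniform version. It is used only where it is named.

\begin{ass}[planted clique]\label{ass:pc}
Fix $\varepsilon\in(0,1/2)$ and a sequence of randomized circuits of size polynomial in $v$. Compare the random graph $G(v,1/2)$ with the same graph after a clique has been planted on $\lceil v^{1/2-\varepsilon}\rceil$ uniformly chosen vertices. The difference of the two acceptance probabilities tends to $0$ as $v\to\infty$.
\end{ass}

\subsection{Designing the operator}\label{sec:design}
An $\ell_p$-ball only expresses unstructured sparsity. The operator will confine the signal to a subspace on which this becomes sparsity of both the rows and the columns of a matrix.

Fix $1\le p<2$ and a large integer $d$, and put
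\[
n=4d^2,\qquad k=\lfloor\sqrt d\rfloor,\qquad\Lambda=2d^{1/p-1/2}k^{1/p+1/2},\qquad\gamma=\frac{2-p}{8(4+p)} .
\]
Note that $k\asymp n^{1/4}$. With $V$ from (F3), define
\[
W\colon\R^{d\times d}\to\R^n,\qquad WF=2^{-1/2}(FV^\top,\,VF).
\]
This is an isometry from the Frobenius norm to the Euclidean norm. By (F3) and H\"older's inequality, $\|Vx\|_p$ lies between $c_1$ and $1$ times $(2d)^{1/p-1/2}\|x\|_2$. Summing over the rows $F_{i\cdot}$ and the columns $F_{\cdot j}$, we obtain
\begin{equation}\label{eq:W}
c_1^p\le\frac{\|WF\|_p^p}{2^{1-p}d^{1-p/2}\big(\sum_i\|F_{i\cdot}\|_2^p+\sum_j\|F_{\cdot j}\|_2^p\big)}\le1\qquad(F\ne0).
\end{equation}

Let $\Pi=WW^*$ be the projection onto the range of $W$, and set
\[
A_n=\Pi+n(I-\Pi).
\]
Let $\cK$ be any set with $\Lambda B_p^n\subset\cK\subset4\Lambda B_p^n$. Up to the end of Section~\ref{sec:circuits} we consider the problem
\begin{equation}\label{eq:hard}
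Y=A_nh+\xi,\qquad h=0\quad\text{against}\quad h\in\cK,\ \|h\|_2\ge\rho .
\end{equation}
For $S,S'\subset\{1,\dots,d\}$ put $u_{S,S'}=W(\mathbf 1_S\mathbf 1_{S'}^\top)$. If $|S|,|S'|\le k$ and $0\le a\le1$, then \eqref{eq:W} and the definition of $A_n$ give
\begin{equation}\label{eq:atoms}
a\,u_{S,S'}\in\cK,\qquad A_nu_{S,S'}=u_{S,S'},\qquad\|u_{S,S'}\|_2^2=|S|\,|S'| .
\end{equation}

The next bound uses an exhaustive scan over submatrices, in the spirit of \cite{BI}.

\begin{proposition}\label{pro:scan}
In problem \eqref{eq:hard}, for large $d$,
\[
\rho_*\le Cn^{1/4-\gamma}\sqrt{\log n},\qquad\rho_\lin\le Cn^{1/4}.
\]
\end{proposition}

\begin{proof}
The second bound is attained by the chi-square test, since $\|A_nh\|_2\ge\|h\|_2$.

For the first, write $h\in\cK$ as $WF+h'$ with $\Pi h'=0$. If $\|h'\|_2\ge n^{-1/2}$, then $\|A_nh'\|_2^2\ge n$, and the level-$\alpha/2$ chi-square test on $(I-\Pi)Y$ detects $h$. Otherwise $\|h'\|_p\le1$, so that $\|WF\|_p\le5\Lambda$. By \eqref{eq:W},
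\[
\sum_i\|F_{i\cdot}\|_2^p+\sum_j\|F_{\cdot j}\|_2^p\le Ck^{1+p/2}.
\]
A non-increasing sequence $b_i\ge0$ satisfies $\sum_{i>m}b_i^2\le m^{1-2/p}\|b\|_p^2$. Keep the $m$ largest rows and the $m$ largest columns of $F$. The resulting $m\times m$ submatrix has squared Frobenius norm
\begin{equation}\label{eq:sub}
\mu\ge\|F\|_\HS^2-Cm^{1-2/p}k^{1+2/p}.
\end{equation}

The matrix $W^*Y$ is $F$ plus standard Gaussian noise. We reject if one of its at most $d^{2m}$ submatrices of size $m\times m$ has squared norm greater than
\[
m^2+2m\sqrt x+2x,\qquad x=2m\log d+\log(2/\alpha).
\]
By Lemma~\ref{lem:gauss}(iii) this test has level $\alpha/2$. On the submatrix in \eqref{eq:sub} the statistic has mean $m^2+\mu$ and variance $2m^2+4\mu$. So the power is at least $1-\beta$ once $\mu\ge Cm^{3/2}\log d$. Combining the two tests gives
\[
\rho_*^2\le C\big(m^{1-2/p}k^{1+2/p}+m^{3/2}\log d\big).
\]
Take $m=\lceil k^{2(2+p)/(4+p)}\rceil\le d$. The right-hand side is then at most $Ck^{2-(2-p)/(4+p)}\log d$, which is the claim.
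\end{proof}

\subsection{Polynomial tests}
The following bound concerns the error probabilities themselves, and not only the mean and variance of the statistic. It relies on the derivative estimates of Kane \cite{Kane} and of Kelley and Meka \cite{KM}. Estimates of this kind were applied to a different testing problem in \cite{DKLP}.

\begin{proposition}\label{pro:poly}
In problem \eqref{eq:hard}, $\rho_{[D]}\ge cn^{1/4}D^{-3}$ for every $D\ge1$.
\end{proposition}

\begin{proof}
Let $u=u_{S,S'}$ with independent uniform sets $S,S'$ of size $k$, and let $u'$ be an independent copy. Then $\ip u{u'}$ is a product of two independent hypergeometric variables. Each of them has $i$-th factorial moment at most $(k^2/d)^i\le1$. Its $j$-th moment is therefore at most the Bell number, and hence at most $j!$. For a tensor $M$ of order $j$ it follows that
\begin{equation}\label{eq:tensor}
\E\ip M{u^{\otimes j}}^2=\ip{M\otimes M}{\E u^{\otimes2j}}\le\|M\|^2\big(\E\ip u{u'}^{2j}\big)^{1/2}\le(2j)!\,\|M\|^2,
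\end{equation}
where $\|M\|$ is the Euclidean norm of the entries.

Let $G\neq0$ be a polynomial of degree at most $D$, and put $\eta=(1-\alpha-\beta)/3$. By Lemma~\ref{lem:deriv}, with probability at least $1-\eta$ we have $G(\xi)\ne0$ and $\|\nabla^jG(\xi)\|\le L^j|G(\xi)|$ for all $j$, where $L=CD^3/\eta$ and $L\ge1$. Fix such a $\xi$, and put $a=\eta/(4L)$. Taylor's formula, \eqref{eq:tensor} and $\sqrt{(2j)!}\le2^jj!$ give
\[
\E_u|G(\xi+au)-G(\xi)|\le|G(\xi)|\sum_{j\ge1}(2aL)^j\le\eta\,|G(\xi)| .
\]
By Markov's inequality, $G(\xi+au)$ and $G(\xi)$ have the same sign with overall probability at least $1-2\eta$.

A level-$\alpha$ test $\mathbf 1\{G(Y)>0\}$ thus has average power at most $\alpha+2\eta<1-\beta$ at the signals $au$. By \eqref{eq:atoms} these lie in $\cK$ and have norm $ak\ge cn^{1/4}D^{-3}$.
\end{proof}

\subsection{Tests of polynomial complexity}\label{sec:circuits}
We use the passage from graphs to Gaussian matrices due to Ma and Wu \cite{MW}.

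\begin{proposition}\label{pro:circ}
Under Assumption~\ref{ass:pc}, every efficient sequence of level-$\alpha$ tests $\Phi_n$ for the problems \eqref{eq:hard} satisfies $\rho(\Phi_n)\ge n^{1/4-o(1)}$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$. Put $k_0=\lceil(2d)^{1/2-\varepsilon}\rceil$, which is at most $k$ for large $d$. Let $b=2\sqrt{\log d}+1$ and $a=1/(2b)$.

Let $\phi$ be the standard normal density, and let $\phi_1$ be the density of $\mathcal N(a,1)$ conditioned on $[-b,b]$. The conditioning removes a mass of at most $2d^{-2}$. Hence $\phi_1\le e^{ab}\phi/(1-2d^{-2})\le2\phi$ for $d\ge4$, and $\phi_0=2\phi-\phi_1$ is a density too.

Given a graph on $2d$ vertices, take the $d\times d$ block of its adjacency matrix which joins the first $d$ vertices to the others. Replace each entry $e\in\{0,1\}$ by an independent draw from $\phi_e$, and call the result $\tilde F$. With an independent standard Gaussian vector $\xi'$, put
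\[
Y=W\tilde F+(I-\Pi)\xi' .
\]

For $G(2d,1/2)$ the vector $Y$ is standard Gaussian. Suppose instead that a clique of size $k_0$ is planted, and let $S,S'$ be its two parts. Given $S$ and $S'$, the law of $Y$ is within $2k^2d^{-2}=o(1)$ in total variation of the law of $au_{S,S'}+\xi$. Moreover $|S|,|S'|\ge k_0/3$ with probability $1-o(1)$. By \eqref{eq:atoms}, if $\rho(\Phi_n)<ak_0/3$, then $\Phi_n(Y)$ distinguishes the two graphs with advantage at least $1-\alpha-\beta-o(1)$.

The matrix $W$ can be stored in the circuit, and the one-dimensional laws can be sampled, with any polynomial number of correct digits. Up to $o(1)$ in total variation, the coordinates of $Y$ have bounded densities. With sufficient precision, the rounded vector read by $\Phi_n$ is therefore reproduced with probability $1-o(1)$. Assumption~\ref{ass:pc} now forces $\rho(\Phi_n)\ge ak_0/3$ for all large $d$. Since $\varepsilon$ was arbitrary, the claim follows.
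\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{thm:gap}
Let $X$ be an infinite-dimensional Banach space with $p=p(X)<2$, and let $\gamma=(2-p)/(8(4+p))$. For all large $n$ of the form $4d^2$ there is a problem over $X$, with $T$ of rank $n$, for which
\[
\rho_*\le Cn^{1/4-\gamma}\sqrt{\log n},\qquad\rho_\lin\le Cn^{1/4},\qquad\rho_{[D]}\ge cn^{1/4}D^{-3}\quad(D\ge1).
\]
Under Assumption~\ref{ass:pc}, every efficient sequence of level-$\alpha$ tests for these problems has radius at least $n^{1/4-o(1)}$.
\end{thm}

\begin{proof}
Take $U$ from Lemma~\ref{lem:quot}, and put $J=\Lambda U$, $T=A_nJ$ and $\sigma=1$. This is problem \eqref{eq:hard} with $\cK=J\cE$. Apply Propositions~\ref{pro:scan}, \ref{pro:poly} and~\ref{pro:circ}.
\end{proof}

For these problems no efficient test improves on linear regularization by a power of $n$, although the minimax test does. We summarize the results of the last two sections.

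\begin{thm}\label{thm:dich}
For an infinite-dimensional Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] The dual $X^*$ has cotype $q$ for every $q>2$.
\item[(b)] Linear regularization is nearly minimax for all operators: $\Gamma_n(X)=n^{o(1)}$.
\item[(c)] For every $\varepsilon>0$ and all large $n$, every problem over $X$ with $\operatorname{rank}T\le n$ satisfies $\rho_{[D]}\le n^\varepsilon\rho_*$ for some $D\le n^\varepsilon$.
\end{enumerate}
They imply the next statement, and under Assumption~\ref{ass:pc} they are equivalent to it.
\begin{enumerate}
\item[(d)] For every $\varepsilon>0$, every sequence of problems over $X$ with $\operatorname{rank}T_n\le n$ admits efficient level-$\alpha$ tests with $\rho(\Phi_n)\le n^\varepsilon\rho_*$ for large $n$. Here the data are the coordinates of $Y$ in an orthonormal basis of the range of $T_n$.
\end{enumerate}
\end{thm}

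\begin{proof}
Statement (a) says that $p(X)=2$, so it is equivalent to (b) by Theorem~\ref{thm:loss}(iii).

Assume (b). Composing $R$ with the projection onto the range of $T$ does not increase the expression in \eqref{eq:Delta}. The test in Proposition~\ref{pro:lin} can thus be taken to be a polynomial test of degree $2$ in at most $n$ observations. This gives (c).

For (d), we may assume $R\neq0$ and normalize $\|R^*R\|_\HS=1$. Reject at once if a coordinate of the data exceeds $C\sqrt{\log(n+1)}$ in absolute value, which under $H_0$ has probability at most $\alpha/2$. Otherwise the quadratic statistic can be computed to within $1$ from $O(\log n)$ digits of the data and of $R^*R$. Reject if the computed value exceeds the level-$\alpha/2$ threshold plus $1$. Then \eqref{eq:power} holds with a larger $C_0$.

If (a) fails, Theorem~\ref{thm:gap} contradicts (c) for $\varepsilon<\gamma/4$. Under Assumption~\ref{ass:pc} it also contradicts (d).
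\end{proof}

\begin{remark}
Two questions are left open. We do not know whether boundedness of $\Gamma_n(X)$ forces type~$2$ itself. Nor do we know the exact worst-case loss of efficient tests. Under Assumption~\ref{ass:pc} its exponent lies between $(2-p)/(8(4+p))$ and $(2-p)/8$. Note also that Theorem~\ref{thm:gap} concerns a worst-case operator, and makes no claim about any particular operator from applications.
\end{remark}

\section{Application to Besov bodies}\label{sec:besov}

We return to the classical setting of a fixed operator and a vanishing noise level. Write $f\in\ell_2$ as a sequence of blocks $f_j\in\R^{2^j}$, $j\ge0$, as for wavelet coefficients. For $1\le p\le\infty$ and $s>\max\{1/p-1/2,0\}$ consider the Besov body
\[
\cE^s_p=\big\{f:\ \|f_j\|_p\le2^{-js'}\text{ for all }j\big\},\qquad s'=s+\tfrac12-\tfrac1p .
\]
Let $J$ be the inclusion in $\ell_2$, and let $T=AJ$ with a bounded operator $A$ on $\ell_2$. Constants in this section may also depend on $s$ and $p$.

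\begin{corollary}\label{cor:besov}
\begin{enumerate}
\item[(i)] If $p\ge2$, then for every $A$ and every $\sigma>0$,
\[
\rho_\lin\le C\log(2+\|A\|/\sigma)\,\rho_* .
\]
\item[(ii)] If $p<2$, there are an injective Hilbert--Schmidt operator $A$ with polynomially decaying singular values, a number $\delta>0$ and a sequence $\sigma_l\to0$ such that, at the noise levels $\sigma_l$,
\[
\rho_{[D]}\ge\sigma_l^{-\delta}\rho_*\qquad\text{for all }D\le\sigma_l^{-\delta}.
\]
Under Assumption~\ref{ass:pc}, the same lower bound holds for large $l$ for any level-$\alpha$ tests computed by circuits of size polynomial in $1/\sigma_l$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The space $X$ is isometric to the dual of an $\ell_1$-sum of spaces $\ell_{p'}^{2^j}$ with $p'\le2$. This sum has cotype~2, and hence so does its bidual $X^*$. Since $\|f_j\|_2\le2^{-js}$ on $\cE_p^s$, the dimension of the problem is at most $C(1+\|A\|/\sigma)^{1/s}$. Apply Theorem~\ref{thm:loss}(ii).

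(ii) Put $b=1+1/s'$ and $t=2b$. Choose large even integers $j_l$ with $j_{l+1}>tj_l$. On the block $j_l$, of size $n=2^{j_l}$, let $A$ act as $n^{-t}A_n$, with $A_n$ from Section~\ref{sec:design}. On every other block $j$ let it act as $2^{-j}I$. The singular values on any block $j$ then lie in $[2^{-tj},2^{-j}]$.

Fix $l$ and $n=2^{j_l}$. Put $w=n^{-s'}/\Lambda$ and $\sigma_l=n^{-t}w$. Since $1\le\Lambda\le n$, we have $w\ge n^{-s'-1}$ and $n^{-t-s'-1}\le\sigma_l\le n^{-t}$. In the block $j_l$ the data, divided by $\sigma_l$, follow the model \eqref{eq:hard} with $h=f_{j_l}/w$ and $\cK=\Lambda B_p^n$.

The other blocks contribute at most $Cw$ to the radius. Indeed, the blocks with $2^j>n^b$ have total norm at most $Cn^{-bs'}\le Cw$. The remaining blocks, other than $j_l$, have total dimension at most $2n^b$, and on them all singular values are at least $n^{-b}$. A chi-square test detects this part of $f$ once its norm exceeds $C\sigma_ln^{5b/4}\le Cw$. Combining it with the test of Proposition~\ref{pro:scan}, both at level $\alpha/2$, gives
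\[
\rho_*\le Cwn^{1/4-\gamma}\sqrt{\log n}.
\]

The proofs of Propositions~\ref{pro:poly} and~\ref{pro:circ} apply to signals supported on the block $j_l$. The other coordinates are then pure noise, and Lemma~\ref{lem:deriv} does not depend on the number of variables. This yields the lower bounds $cwn^{1/4}D^{-3}$ and $wn^{1/4-o(1)}$, respectively. Take $\delta=\gamma/(5(t+s'+1))$, so that $\sigma_l^{-\delta}\le n^{\gamma/5}$, and discard finitely many $l$.
\end{proof}

\appendix
\section{Inequalities for Gaussian elements}

\begin{lemma}\label{lem:gauss}
Let $\varepsilon,x>0$.
\begin{enumerate}
\item[(i)] A centred Gaussian vector $Z$ in a Hilbert space, with $\E\|Z\|^2=v>0$, satisfies $\PP(\|Z\|\le\varepsilon\sqrt v)\le2\varepsilon$.
\item[(ii)] A polynomial $G\ne0$ of degree at most $2$ in Gaussian variables satisfies $\PP\big(|G|\le\varepsilon(\E G^2)^{1/2}\big)\le C\sqrt\varepsilon$ with an absolute constant $C$. The same holds for non-zero $L_2$-limits of such polynomials.
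\item[(iii)] $\PP(\chi^2_\nu>\nu+2\sqrt{\nu x}+2x)\le e^{-x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of the covariance of $Z$. Then
\[
\E e^{-t\|Z\|^2}=\prod_j(1+2t\lambda_j)^{-1/2}\le(1+2tv)^{-1/2}.
\]
Markov's inequality with $t=1/(2\varepsilon^2v)$ gives (i). Part (ii) is the Carbery--Wright inequality \cite{CW}, which passes to limits because its constant does not depend on the number of variables. Part (iii) is from \cite[Lemma~1]{LM}.
\end{proof}

The last lemma is due to Kelley and Meka \cite{KM}, following Kane \cite{Kane}. We include a proof for completeness.

\begin{lemma}\label{lem:deriv}
Let $G\ne0$ be a polynomial of degree at most $D$ on $\R^N$, let $\xi$ be standard Gaussian, and let $0<\eta<1$. With probability at least $1-\eta$,
\[
\|\nabla^jG(\xi)\|\le(CD^3/\eta)^j\,|G(\xi)|\qquad\text{for all }j\ge1,
\]
where $C$ is an absolute constant.
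\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. Almost surely, $g(\varphi)=G(\xi\cos\varphi+\xi'\sin\varphi)$ is a non-zero trigonometric polynomial of degree at most $D$. The polynomial in $e^{i\varphi}$ given by $e^{iD\varphi}g(\varphi)$ has at most $2D$ roots $z_j$, and
\[
|g'(\varphi)/g(\varphi)|\le D+\sum_j|e^{i\varphi}-z_j|^{-1}.
\]
For $t\ge2D$, the inequality $|g'/g|>t$ forces $e^{i\varphi}$ to lie within $4D/t$ of a root. This happens for a fraction at most $8D^2/t$ of the angles. By rotation invariance of $(\xi,\xi')$,
\begin{equation}\label{eq:kane}
\PP\big(|\ip{\nabla G(\xi)}{\xi'}|>t\,|G(\xi)|\big)\le8D^2/t,
\end{equation}
and for $t<2D$ this bound is trivial.

Now let $M\ne0$ be a vector-valued polynomial of degree at most $D$, and let $\zeta$ be an independent standard Gaussian vector in its target space. Condition on $\xi$, and use Chebyshev's inequality and, twice, Lemma~\ref{lem:gauss}(i) with $\varepsilon=1/16$. With probability at least $1/2$,
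\[
|\ip{M(\xi)}\zeta|\le2\|M(\xi)\|\quad\text{and}\quad|\ip{\nabla M(\xi)\xi'}\zeta|\ge\|\nabla M(\xi)\|/256 .
\]
Applying \eqref{eq:kane} to the scalar polynomial $\ip M\zeta$, we find that
\[
\PP\big(\|\nabla M(\xi)\|>t\,\|M(\xi)\|\big)\le CD^2/t .
\]
Use this for those of $G,\nabla G,\dots,\nabla^{D-1}G$ which do not vanish identically, with $t=CD^3/\eta$, and take a union bound.
\end{proof}

\end{document}
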